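\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Spin}{\mathbb{S}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}^{1,1/2}(S^1,N)}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Morse-Floer Theory for Dirac-Geodesics in the Full Super-quadratic Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the Morse-Floer homology of the perturbed Dirac-geodesic action over $\Z$, for every closed target and every super-quadratic exponent $p>1$. We prove that it vanishes, with a linear bound on the action needed to fill a cycle. Construction and vanishing were known over $\Z_2$ for $p\ge3$, and for $p>2$ on flat tori. For even perturbations with $p>3$, and for smaller $p$ under curvature bounds, we find non-trivial Dirac-geodesics of arbitrarily large action in every free homotopy class. An example shows that evenness cannot be dropped.
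\end{abstract}

\section{Introduction}

The critical points of the nonlinear sigma model are the harmonic maps, which on the circle are the closed geodesics. Coupling the map to a spinor field, as in the supersymmetric model, leads to the Dirac-harmonic maps of Chen, Jost, Li and Wang \cite{CJLW}. This paper concerns their one-dimensional version.

Let $N\subset\R^\ell$ be a closed Riemannian manifold of dimension $n\ge1$, and give $S^1=\R/2\pi\Z$ either spin structure. The configuration space is
$$\F=\{(\phi,\psi):\phi\in H^1(S^1,N),\ \psi\in H^{1/2}(S^1,\Spin(S^1)\otimes\phi^*TN)\}.$$
On it we consider
$$\Lag_H(\phi,\psi)=\frac12\int_{S^1}|\dot\phi|^2\,ds+\frac12\int_{S^1}\langle\D_\phi\psi,\psi\rangle\,ds-\int_{S^1}H(s,\phi,\psi)\,ds,$$
where $\D_\phi$ is the Dirac operator along $\phi$. The critical points of $\Lag_H$ are the perturbed Dirac-geodesics. They are called non-trivial if $\psi\not\equiv0$.

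Isobe \cite{I1} found non-trivial solutions on flat tori, and for bumpy metrics when the perturbation is large. Isobe and Maalaoui \cite{IM} built a Morse-Floer homology with $\Z_2$ coefficients for perturbations growing like $|\psi|^{p+1}$, and proved that it is independent of $H$ and vanishes. Their main theorem requires $p\ge3$, or $p>2$ if $N$ is a flat torus. For domains of higher dimension there are results for flat tori \cite{I2,I3}, and for $\alpha$-Dirac-harmonic maps into targets of non-positive curvature \cite{JZ}.

For $p>1$ we denote by $\mathcal H_{p+1}$ the class of $C^2$ perturbations such that
\begin{gather}
|\nabla_\psi H|\le C_1(1+|\psi|^p),\label{H1}\\
\langle\nabla_\psi H,\psi\rangle-2H\ge C_2|\psi|^{p+1}-C_3,\label{H2}\\
|dH|+|d^2H|\le C_4(1+|\psi|^q)\label{H3}
\end{gather}
for some positive constants $C_i$ and some $q<\infty$. The derivatives in \eqref{H3} are taken in $(\phi,\psi)$. The class $\mathbb H^3_{p+1}$ of \cite{IM} is smaller. It consists of the $C^3$ functions satisfying \eqref{H2} for which $d^2_{\psi\psi}H=O(|\psi|^{p-1})$ and $d^2_{\psi\phi}H,\,d^2_{\phi\phi}H=O(|\psi|^q)$ with $q<p$.

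\begin{theorem}\label{main}
Let $N$ be any closed Riemannian manifold, $p>1$ and $H\in\mathcal H_{p+1}$.
\begin{enumerate}[(1)]
\item After a generic small perturbation within $\mathcal H_{p+1}$, the functional $\Lag_H$ is Morse. Whenever it is Morse, it has an admissible Morse-Smale pseudo-gradient field on $\F$ (Definition \ref{adm}). The signed count of flow lines defines a complex over $\Z$, generated by the critical points and graded by the relative Morse index.
\item For each regular value $a\ge1$, the homology $HF_*^a$ of the subcomplex of action less than $a$ is the singular homology of a pair of sublevel sets, up to a shift of degree. It does not depend on the vector field.
\item There is $C_*$ such that $HF^a_*\to HF^b_*$ is zero for all regular values $a\ge1$ and $b\ge C_*a$.
\item The total homology $HF_*(\Lag_H,\F;\Z)$ vanishes. The same holds with any coefficients, and in particular the homology depends neither on $H$ nor on $p$.
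\end{enumerate}
\end{theorem}

If $\Lag_H$ is not Morse, its homology is defined, as in \cite{IM}, to be that of a Morse perturbation. We use the generators and the grading of \cite{IM}, but another vector field. We make no claim about the gradient flow of the metric induced from $\R^\ell$.

The condition $p\ge3$ arises in \cite{IM} from comparing $\D_\phi$ with the flat Dirac operator, which produces an error of size $\int|\dot\phi||\psi|^2$. We use instead the fact that $TN$ is a real bundle. Adding a mass term of Majorana type makes $\D_\phi$ invertible for all loops at once. A half-order integration along the loop then turns the spinor action into a \emph{constant} quadratic form, with estimates that are uniform on the whole loop space. In these coordinates we build a flow whose connecting orbits below any given action lie in a submanifold where Morse indices are finite. Finally, an explicit homotopy replaces the continuation maps and the spectral sequence of \cite{IM}.

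Several ingredients have precedents. Loop-dependent fractional norms are used for cotangent bundles in \cite{AS}, following Hofer and Viterbo. Finite-dimensional reduction of strongly indefinite functionals is used in \cite{CZ} and, for Morse homology, in \cite{AM1}. Our homotopy resembles the displacement arguments of symplectic topology.

The same coordinates give a multiplicity theorem.

\begin{theorem}\label{mult}
Let $H\in\mathcal H_{p+1}$ be even in $\psi$, and let $K\ge0$ be an upper bound for the sectional curvature of $N$. Assume one of the following:
\begin{enumerate}[(a)]
\item $p>3$;
\item $p=3$ and $K<8\liminf_{|\psi|\to\infty}\inf_{s,\phi}H/|\psi|^4$;
\item $p>1$ and $K=0$.
\end{enumerate}
Then every free homotopy class contains a sequence of non-trivial perturbed Dirac-geodesics along which $\Lag_H\to+\infty$.
\end{theorem}

For even $H$ and $p\ge3$, Theorem 1.3 of \cite{IM} gives one non-trivial solution under vanishing conditions at $\psi=0$. It gives infinitely many if the loop space also has non-zero Betti numbers in infinitely many degrees. Theorem \ref{mult} needs neither hypothesis and applies to each class separately. The symmetry, on the other hand, cannot be omitted.

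\begin{theorem}\label{ex}
Let $N$ be a flat torus of dimension $n\ge2$ and let $p>1$. There is a smooth $H\in\mathbb H^3_{p+1}$ such that the critical values of $\Lag_H$ are bounded in each free homotopy class.
\end{theorem}

The paper has three parts.
\begin{itemize}
\item Sections 2--5 give the normal form, the flow, the complex and transversality. One technical proof is left to the Appendix.
\item Section 6 computes the homology and completes the proof of Theorem \ref{main}.
\item Section 7 proves Theorems \ref{mult} and \ref{ex}.
\end{itemize}

\section{Normal form and relative Morse index}

Put $\Lambda=H^1(S^1,N)$ and $E(\phi)=\frac12\int|\dot\phi|^2$, and let $\epsilon=\pm1$ describe the spin structure. Let $L^2_\phi$ be the real Hilbert space of vector fields along $\phi$ with $\xi(s+2\pi)=\epsilon\xi(s)$. A spinor is $\psi=u+iv$ with $u,v\in L^2_\phi$. Writing $\nabla$ for the covariant derivative along $\phi$, we have $\D_\phi=i\nabla$; the opposite sign convention is reduced to this one by conjugation. Hence
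$$Q_\phi(\psi):=\frac12\int\langle\D_\phi\psi,\psi\rangle=\int\langle\nabla u,v\rangle.$$

The operator $\nabla$ is skew-adjoint, and $(e^{-t\nabla}\xi)(s)$ is the parallel translate of $\xi(s-t)$. Diagonalizing the holonomy shows that the spectrum of $i\nabla$, with multiplicities, consists of $n$ cosets of $\Z$. So, for either value of $\epsilon$, the spectral subspace $L_\phi(\lambda)\subset L^2_\phi$ of $-\nabla^2$ for $[0,\lambda^2]$ satisfies
\begin{equation}\label{count}
n(2\lambda-1)\le\dim L_\phi(\lambda)\le n(2\lambda+1).
\end{equation}
Define
\begin{equation}\label{T}
T_\pm=(1\pm\nabla)^{-1/2}=\int_0^\infty\gamma(t)e^{\mp t\nabla}\,dt,\qquad\gamma(t)=(\pi t)^{-1/2}e^{-t}.
\end{equation}
Then $T_-=T_+^*$ and $T_+(1+\nabla)T_+=1$.

The parallel transport $P_\phi(s)$ from $\phi(0)$ to $\phi(s)$ identifies $L^2_\phi$ with $L^2([0,2\pi])\otimes T_{\phi(0)}N$. By Kuiper's theorem \cite{K}, the Hilbert bundle $L^2([0,2\pi])\otimes TN\to N$ is trivial. After smoothing and polar decomposition, we may fix a smooth isometric trivialization with fiber $\Hs$. This gives isometries $I_\phi:\Hs\to L^2_\phi$.

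Let $\Hs^\pm$ be two copies of $\Hs$, and let $X=\Lambda\times\Hs^+\times\Hs^-$ carry the complete product metric. We write its points as $z=(\phi,x)$ with $x=(x^+,x^-)$, and set
$$\psi=\Psi_\phi x:=T_+I_\phi\frac{x^++x^-}{\sqrt2}+i\,T_-I_\phi\frac{x^+-x^-}{\sqrt2}.$$
Since $T_-^*(1+\nabla)T_+=1$, we have
\begin{equation}\label{Q}
Q_\phi(\psi)+\int\langle u,v\rangle=\int\langle(1+\nabla)u,v\rangle=\frac12\big(\|x^+\|^2-\|x^-\|^2\big).
\end{equation}
Below, $\|\cdot\|_r$ is the $L^r$ norm, and a subset of $X$ is bounded if $E+\|x\|$ is bounded on it. The next lemma is proved in the Appendix.

\begin{lemma}\label{gauge}
Let $2\le r<\infty$.
\begin{enumerate}[(i)]
\item The map $(\phi,x)\mapsto(\phi,\Psi_\phi x)$ is a diffeomorphism $X\to\F$.
\item The operators $P_\phi^{-1}\Psi_\phi:\Hs^+\times\Hs^-\to L^r([0,2\pi],\C^\ell)$ are compact. As $\phi$ ranges over all of $\Lambda$, they form a relatively compact set in the operator norm.
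\item On bounded sets, $\|(d\Psi_\phi[Y])x\|_r\le C\|Y\|_\infty$ for $Y\in T_\phi\Lambda$.
\end{enumerate}
\end{lemma}

Since $P_\phi(s)$ is an isometry, (ii) gives $\|\Psi_\phi x\|_r\le C\|x\|$ for all $\phi$. It also gives, for each $\delta>0$, a finite-dimensional $W\subset\Hs^+$ with
\begin{equation}\label{small}
\|\Psi_\phi x\|_r\le\delta\|x\|\qquad\text{for all }\phi\in\Lambda\text{ and all }x\in\Hs^+\text{ orthogonal to }W.
\end{equation}
From now on we work with $f(\phi,x)=\Lag_H(\phi,\Psi_\phi x)$.

\begin{proposition}\label{nf}
We have
$$f=E(\phi)+\tfrac12\big(\|x^+\|^2-\|x^-\|^2\big)-\B(\phi,x),\qquad\B=\int\big(H+\langle u,v\rangle\big).$$
The function $\B$ is $C^2$, and $\|\nabla_x\B\|\le C(1+\|\psi\|_{p+1}^p)$ on $X$. On bounded sets, $\nabla_x\B$ has relatively compact image and $|d_\phi\B[Y]|\le C\|Y\|_\infty$.
\end{proposition}

\pf The formula follows from \eqref{Q}. Extend $G=H+\langle u,v\rangle$ to $\phi$ in a tubular neighborhood of $N$ and $\psi\in\C^\ell$ by orthogonal projections. By \eqref{H3}, $\int G$ is $C^2$ on an open subset of $C^0\times L^r$ for large $r$. Thus $\B$ is $C^2$ by Lemma \ref{gauge} (i), and (iii) gives the bound on $d_\phi\B$. The remaining claims follow from \eqref{H1}, (ii) and the identity $\nabla_x\B=(P_\phi^{-1}\Psi_\phi)^*P_\phi^{-1}\nabla_\psi G$.\eop

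Charts of $X$ will always be products of an exponential chart of $\Lambda$ with the identity. In such a chart $d\B$ is locally a compact $C^1$ map, because $H^1\subset C^0$ is compact. Hence $d^2\B$ is a compact operator. Also $d^2E$ is positive definite up to a compact operator. So $d^2f$ is represented by
\begin{equation}\label{hess}
\mathcal A=\mathcal A_0+\mathcal K,\qquad\mathcal A_0=\mathrm{diag}(A,1,-1),
\end{equation}
with $A$ positive definite and invertible, and $\mathcal K$ compact.

For a finite-dimensional $V\subset\Hs^-$, let $\pi_V$ be the orthogonal projection onto $V$ and let $V^\perp$ be its complement in $\Hs^-$. Put
$$X_V=\Lambda\times\Hs^+\times V,\qquad f_V=f|_{X_V},\qquad f_V^a=\{z\in X_V:f(z)<a\}.$$
By \eqref{hess}, the Hessians of $f_V$ are Fredholm and have finite Morse index.

\begin{lemma}\label{split}
Let $z$ be a non-degenerate critical point of $f$. There are a finite-dimensional $V_0\ni x^-$ and a splitting $T_zX=U\oplus S$, with $V_0^\perp\subset U$ and $S\subset T_zX_{V_0}$, such that $d^2f(z)$ is coercive on $S$ and $-d^2f(z)$ is coercive on $U$.
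\end{lemma}

\pf Let $\Pi_V$ be the orthogonal projection onto $T_zX_V$. The operators $\mathcal A_V=\mathcal A_0+\Pi_V\mathcal K\Pi_V$ converge to $\mathcal A$ in norm as $V$ increases. Choose $V_0\ni x^-$ with $\|\mathcal A_{V_0}-\mathcal A\|<\frac13\|\mathcal A^{-1}\|^{-1}$. Let $U$ and $S$ be the negative and positive spectral subspaces of $\mathcal A_{V_0}$. This operator preserves $T_zX_{V_0}$ and equals $-1$ on $V_0^\perp$, which gives the claim.\eop

For $V\supset V_0$, the Morse index of $f_V$ at $z$ is $\dim(U\cap T_zX_V)$. So the following integer is the same for all large $V$.

\begin{definition}
The relative Morse index of $z$ is $\mu(z)=\mathrm{ind}\,d^2f_V(z)-\dim V$.
\end{definition}

By \eqref{hess}, differences of $\mu$ are, up to sign, spectral flows of the Hessian. Thus $\mu$ is the index of \cite{IM} up to a constant on each component. This fact is not used below.

\section{The negative pseudo-gradient flow of $\Lag_H$}

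\subsection{Estimates and the Palais-Smale condition}

Integrating \eqref{H2} along rays gives $H\ge c_0|\psi|^{p+1}-C$ with $c_0>0$. Together with \eqref{H1}, this gives a constant $C_0>0$ such that
\begin{equation}\label{growth}
c_0\|\psi\|_{p+1}^{p+1}-C_0\le\int H,\qquad\max\Big\{\int H,\ \B\Big\}\le C_0\big(1+\|\psi\|_{p+1}^{p+1}\big).
\end{equation}
Put $\beta_0=\pi C_3$ and $\beta=\beta_0+C_0+2$. By \eqref{H2}, the derivative of $f$ along the radial field $(0,x)$ satisfies
\begin{equation}\label{rad}
df(0,x)=2f-2E-\int\big(\langle\nabla_\psi H,\psi\rangle-2H\big)\le2(f+\beta_0)-2E-C_2\|\psi\|_{p+1}^{p+1}.
\end{equation}
In particular all critical values of $f$ and $f_V$ are at least $-\beta_0$, and
\begin{equation}\label{scale}
f(\phi,tx)+\beta_0\le t^2\big(f(\phi,x)+\beta_0\big)\qquad(t\ge1).
\end{equation}
Let $Jx=(x^+,-x^-)$. Proposition \ref{nf} gives
$$df(0,Jx)\ge\|x\|^2-C(1+\|\psi\|^p_{p+1})\|x\|.$$
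Consider the vector field
$$F_\infty(\phi,x)=\Big(0,\ x-\frac{Jx}{\sqrt{1+\|x\|^2}}\Big).$$
It is tangent to every $X_V$, and $\|F_\infty\|\le1+\|x\|$. The term $C\|\psi\|_{p+1}^p$ is absorbed by the last term of \eqref{rad}, so that
\begin{equation}\label{far}
df(F_\infty)\le2f-2E-\|x\|+C_5\qquad\text{on }X.
\end{equation}
This estimate holds for every $p>1$.

\begin{proposition}\label{PS}
Let $V_j$ be a constant sequence of subspaces of $\Hs^-$, finite-dimensional or equal to $\Hs^-$, or an increasing sequence of finite-dimensional subspaces with dense union. Suppose $z_j\in X_{V_j}$, $\sup f(z_j)<\infty$ and $\|df_{V_j}(z_j)\|\to0$. Then a subsequence converges. In the second case the limit is a critical point of $f$.
\end{proposition}

\pf By \eqref{far}, $2E(\phi_j)+\|x_j\|\le C+o(1)(1+\|x_j\|)$, so the sequence is bounded. We have
$$x_j^+=\nabla_{x^+}\B(z_j)+o(1),\qquad x_j^-=-\pi_{V_j}\nabla_{x^-}\B(z_j)+o(1).$$
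By Proposition \ref{nf}, $x_j$ converges along a subsequence.

We may also assume $\phi_j\to\phi$ weakly in $H^1$ and uniformly. Let $Y_j$ be the pointwise projection of $\phi_j-\phi$ onto $T_{\phi_j}N$. It is bounded in $H^1$ and tends to zero uniformly. Hence $dE(\phi_j)[Y_j]=d_\phi\B(z_j)[Y_j]+o(1)\to0$. On the other hand,
$$dE(\phi_j)[Y_j]=\int\langle\dot\phi_j,\dot\phi_j-\dot\phi\rangle+O(\|\phi_j-\phi\|_\infty).$$
So $\phi_j\to\phi$ in $H^1$. The last assertion follows by density.\eop

\subsection{Admissible vector fields}

In the rest of this section and in Section 4, $f$ is Morse. By Proposition \ref{PS}, it has finitely many critical points below each level.

\begin{definition}\label{adm}
A smooth vector field $F=(F^0,F^+,F^-)$ on $X$ with $\|F\|\le C(1+\|x\|)$ is admissible if it has the following properties.
\begin{enumerate}[(F1)]
\item For each $a$ and each neighborhood $O$ of the critical set, $df(F)$ has a negative upper bound on $\{f\le a\}\setminus O$.
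\item In a chart around each critical point $z$ we have $F(z+\zeta^u+\zeta^s)=\zeta^u-\zeta^s$ for $\zeta^u\in U(z)$, $\zeta^s\in S(z)$. Here $T_zX=U(z)\oplus S(z)$, the form $d^2f(z)$ is coercive on $S(z)$, and $-d^2f(z)$ is coercive on $U(z)$.
\item There are a smooth function $\vartheta>0$ on $X$ and, for each $a$, a finite-dimensional $V_a\subset\Hs^-$ such that $F^--\vartheta x^-\in V_a$ on $\{f<a\}$.
\end{enumerate}
\end{definition}

The growth bound implies that the flow of $F$ is complete.

\begin{proposition}\label{exist}
Admissible vector fields exist.
\end{proposition}

\pf Near a critical point $z$, use the linear field in (F2) with the splitting of Lemma \ref{split}. For $\zeta=\zeta^u+\zeta^s$,
$$df(F)=d^2f(z)[\zeta^u,\zeta^u]-d^2f(z)[\zeta^s,\zeta^s]+o(\|\zeta\|^2)\le-c\|\zeta\|^2,$$
and $F^--x^-\in V_0$. Choose disjoint open balls around the critical points on which this holds, $\|F\|\le1$, and $f$ varies by less than $1$.

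Let $O$ be the union of these balls. For each integer $j\ge0$, Proposition \ref{PS} gives $\delta_j>0$ with $\|\nabla f\|\ge\delta_j$ on $\{f\le j\}\setminus O$. The set $B_j=\{2E+\|x\|\le2j+C_5+2\}$ is bounded. So there is a finite-dimensional $V^j$ with $\|(1-\pi_{V^j})\nabla_{x^-}\B\|\le\delta_j/2$ on $B_j$.

Let $z\notin O$, and let $j\ge0$ be the least integer with $f(z)\le j$. If $z\notin B_j$, we use $F_\infty$ near $z$. There $df(F_\infty)\le-1$ by \eqref{far}, and $F_\infty^-$ is a positive multiple of $x^-$.

If $z\in B_j$, consider the vector
$$\|\nabla f(z)\|^{-1}\big(-\nabla_\phi f(z),\ -\nabla_{x^+}f(z),\ x^-+\pi_{V^j}\nabla_{x^-}\B(z)\big).$$
Its norm is at most $3/2$, and $df$ takes on it a value at most $-\delta_j/2$. Extend it smoothly near $z$, letting $x^-$ vary in the last component and keeping $\|\nabla f(z)\|$ and $\nabla_{x^-}\B(z)$ fixed. On a small neighborhood the extension has norm at most $2$ and satisfies $df(F)\le-\delta_j/3$.

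Shrink these neighborhoods so that $f$ varies by less than $1$ on each, and so that they miss the concentric balls of half the radius. Patch all the local fields by a smooth partition of unity. On $\{f\le a\}$, only finitely many values of $j$ and finitely many critical points are involved. This gives (F1) and (F3), and (F2) holds by construction.\eop

\subsection{Flow lines}

Let $W^u(z)$ and $W^s(z)$ be the unstable and stable manifolds of an admissible field $F$.

\begin{lemma}\label{red}
Let $V\supset V_a$ be finite-dimensional, and let $z,z'$ be critical points in $\{f<a\}$.
\begin{enumerate}[(i)]
\item $F$ is tangent to $f_V^a$, and $W^s(z')\cap\{f<a\}\subset X_V$. The functions $f$ and $f_V$ have the same critical points below $a$.
\item $U_V(z):=U(z)\cap T_zX_V$ has dimension $\mu(z)+\dim V$, and this is the Morse index of $f_V$ at $z$.
\item $W^u(z)$ and $W^s(z')$ are transverse in $X$ if and only if $W^u(z)\cap X_V$ and $W^s(z')$ are transverse in $X_V$.
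\end{enumerate}
\end{lemma}

\pf By (F3), $y=(1-\pi_V)x^-$ satisfies $\dot y=\vartheta y$ along the flow in $\{f<a\}$. Thus $y=0$ is invariant, rest points have $y=0$, and $\|y\|$ is non-decreasing. An orbit converging to $z'$ therefore has $y=0$. Together with (F1), this proves (i).

It follows that $S(z)\subset T_zX_V$. Hence $T_zX_V=U_V(z)\oplus S(z)$, and $U(z)$ projects onto $V^\perp$. For $V'\supset V$ the projection induces an isomorphism
\begin{equation}\label{quot}
U_{V'}(z)/U_V(z)\cong V'/V.
\end{equation}
Taking $V'$ large gives (ii).

Along an orbit in $f^a_V$, the linearized flow acts on $TX/TX_V=V^\perp$ by positive scalars. So $TW^u(z)$ projects onto $V^\perp$ at each point of $W^u(z)\cap X_V$. Since $TW^s(z')\subset TX_V$, (iii) follows.\eop

\section{The Morse-Floer complex under the transversality condition}

We call $F$ Morse-Smale if all its stable and unstable manifolds are transverse. We use the Morse complex for finite indices in the following form; see \cite[\S2]{AM2}.

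\begin{theorem}\label{finite}
Let $M$ be a separable Hilbert manifold. Let $g\in C^2(M)$ have finitely many critical points, all non-degenerate, of finite index, and contained in $\{g>c\}$. Let $F$ be a smooth Morse-Smale field on $M$, complete in positive time, which satisfies (F1) and (F2) for $g$. Then two critical points of index difference one are joined by finitely many orbits. Their signed count defines a chain complex with homology $H_*(M,\{g<c\};\Z)$. This isomorphism is compatible with the inclusions of regular sublevel sets.
\end{theorem}

The signs are the usual ones. Orient each $U(z)$; this orients $W^u(z)$ and co-orients $W^s(z)$. An orbit from $z$ to $z'$ is positive if $F$, followed by a positive frame normal to $W^s(z')$, is a positive frame of $W^u(z)$.

Now let $F$ be admissible and Morse-Smale on $X$. For a regular value $a\ge1$ and $V\supset V_a$, Lemma \ref{red} shows that Theorem \ref{finite} applies with $M=f_V^a$ and $c=-\beta$. The resulting complex is generated by the critical points of $f$ below $a$. It counts all the orbits of $F$ in $X$ that join them.

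For each critical point $z$, fix an orientation of the line $\det U_V(z)\otimes\det V$. By \eqref{quot}, this choice makes sense independently of $V$. Orienting $V$ then orients all the spaces $U_V(z)$, and reversing the orientation of $V$ changes no sign. On passing to $V'\supset V$, both frames in the sign rule are extended at the end by lifts of one basis of $V'/V$. The linearized flow multiplies this basis by a positive number. So the signed count $n(z,z')$ depends neither on $V$ nor on $a$. We have proved:

\begin{proposition}\label{complex}
Let $C_k$ be the free abelian group on the critical points with $\mu=k$. The formula
$$\partial z=\sum_{\mu(z')=\mu(z)-1}n(z,z')\,z'$$
is a finite sum, and $\partial^2=0$. The critical points with $f<a$ span a subcomplex $C^a_*$.
\end{proposition}

\begin{definition}
$HF_*(\Lag_H,\F;\Z)=H_*(C_*,\partial)$ and $HF^a_*=H_*(C^a_*,\partial)$.
\end{definition}

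\section{Transversality}

\subsection{Genericity of the Morse property}

\begin{proposition}\label{morse}
For a residual set of $(h_1,h_2)\in C^3(S^1,\R^\ell)\times C^3(S^1,\Spin(S^1)\otimes\R^\ell)$, the perturbation $H+\langle h_1(s),\phi\rangle+\langle h_2(s),\psi\rangle$ gives a Morse function.
\end{proposition}

\pf These perturbations lie in $\mathcal H_{p+1}$, and the section $(z,h)\mapsto df_h(z)$ is $C^1$. At a zero, its $z$-derivative is self-adjoint and Fredholm by \eqref{hess}. Let $(\delta\phi,\delta\psi)$ be the variation in $\R^\ell\times\C^\ell$ corresponding to a vector that annihilates all the $h$-derivatives. Then $\int\langle h_1,\delta\phi\rangle+\int\langle h_2,\delta\psi\rangle=0$ for all $h$, so the vector is zero. Thus the section is transverse to the zero section. The projection of its zero set to the parameters is a $C^1$ Fredholm map of index $0$, and the Sard-Smale theorem gives the result.\eop

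\subsection{The Morse-Smale property}

\begin{proposition}\label{MS}
If $f$ is Morse, there is an admissible Morse-Smale field.
\end{proposition}

\pf We adapt Smale's perturbation \cite{S}. List the critical points $z_1,z_2,\dots$ by non-decreasing action. Suppose that $F$ is admissible and that $W^u(z_j)$ is transverse to all stable manifolds for $j<i$. These unstable manifolds miss a neighborhood of $z_i$. A modification of $F$ in that neighborhood therefore preserves their transversality.

Suppose (F2) holds at $z_i$ for $\|\zeta^u\|,\|\zeta^s\|\le r_0$. Take $r\ll r_0$, so that the values of $f$ on $\{\|\zeta^u\|=r_0,\ \|\zeta^s\|\le r\}$ are below its values on $\{\|\zeta^u\|\le2r,\ \|\zeta^s\|\le r\}$. Choose a smooth $\chi\ge0$ supported in $(1,2)$ with $\int\chi=2$, and a smooth $\chi_0$ supported in $[0,1)$ and equal to $1$ near $0$. For small $w\in S(z_i)$, set
$$F_w=F+\chi(\|\zeta^u\|/r)\,\chi_0(\|\zeta^s\|/r)\,w.$$
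This field is admissible once $w^-$ is added to the spaces $V_a$.

Fix $a>f(z_i)+1$ and $V=V_a$, so that $w\in T_{z_i}X_V$. Consider the cross-section
$$\Sigma=\{\zeta^u\in U_V(z_i),\ \|\zeta^u\|=2r,\ \|\zeta^s\|<r\}\subset X_V.$$
With $t=\|\zeta^u\|/r$, the orbits of $F_w$ issuing from $z_i$ satisfy $\frac d{dt}(t\zeta^s)=\chi(t)w$. So the unstable manifold of $z_i$ meets $\Sigma$ in the sphere $\{\zeta^s=w\}$. By the choice of $r$, forward orbits starting on $\Sigma$ never meet the support of $F_w-F$. Hence the manifolds $W^s(z_j)\cap\Sigma$, $j<i$, do not depend on $w$.

These manifolds have finite codimension in $\Sigma$, and $U_V(z_i)$ is finite-dimensional. So their projections $\zeta\mapsto\zeta^s$ to $S(z_i)$ are smooth Fredholm maps. By the Sard-Smale theorem they have a small common regular value $w$. For this $w$ we have transversality in $X_V$, hence in $X$ by Lemma \ref{red} (iii).

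We take the successive modifications with disjoint supports, with $\|w\|\le1$, and within $\{|f-f(z_i)|<1\}$. Each sublevel set is then modified finitely often. The limit field is admissible and Morse-Smale.\eop

\section{Invariance and computation of the homology}

Propositions \ref{complex}, \ref{morse} and \ref{MS} prove Theorem \ref{main} (1). For regular values $1\le a\le b$ and $V\supset V_b$, Theorem \ref{finite} gives
\begin{equation}\label{iso}
HF_k^a\cong H_{k+\dim V}(f_V^a,f_V^{-\beta};\Z),
\end{equation}
and under these isomorphisms $HF^a_*\to HF^b_*$ is induced by inclusion. Given two admissible fields, we may use the same $V$ for both. This proves (2). Parts (3) and (4) rest on the next proposition, in which $f$ need not be Morse.

\begin{proposition}\label{van}
There is $C_*$ such that, for all $a\ge1$, $b\ge C_*a$ and all finite-dimensional $V$, the inclusion $(f_V^a,f_V^{-\beta})\to(f_V^b,f_V^{-\beta})$ is zero in homology.
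\end{proposition}

We first construct a rapidly oscillating spinor along every loop.

\begin{lemma}\label{osc}
There are $c,C,\omega_0>0$ with the following property. For each $\omega\ge\omega_0$ there is a continuous map $e_\omega:\Lambda\to\Hs^+$ such that $\eta=\Psi_\phi e_\omega(\phi)$ satisfies
$$\|\eta\|_\infty\le C,\qquad\|\D_\phi\eta\|_2\le C\omega,\qquad Q_\phi(\eta)\ge c\omega\qquad\text{for all }\phi\in\Lambda.$$
\end{lemma}

\pf The bundle $TN\otimes\C$ has real rank $2n>n$, so it has a smooth unit section $\sigma$. Fix a non-zero $\chi\in C_c^\infty((0,2\pi))$. On $[0,2\pi]$ put
$$\Xi(s)=\omega^{-1/2}\chi(s)P_\phi(s)\,\mathrm{Re}\big(e^{i\omega s}\sigma(\phi(0))\big),\qquad\xi=\nabla\Xi.$$
Since $\nabla P_\phi=0$, we have for large $\omega$, uniformly in $\phi$,
$$\|\Xi\|_\infty\le C\omega^{-1/2},\quad\|\xi\|_\infty\le C\omega^{1/2},\quad\|\nabla\xi\|_2\le C\omega^{3/2},\quad\|\xi\|_2^2\ge2c\omega.$$
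Let $e_\omega(\phi)=\sqrt2\,I_\phi^{-1}\xi$. It depends only on $\phi(0)$, and $\eta=T_+\xi+iT_-\xi$.

Split the integral in \eqref{T} at $t=1/\omega$, and integrate the second part by parts. Since $\gamma$ is decreasing,
$$\|T_\pm\xi\|_\infty\le\|\xi\|_\infty\int_0^{1/\omega}\gamma\,dt+2\gamma(1/\omega)\|\Xi\|_\infty\le C.$$
The spectral theorem gives $\|\nabla T_\pm\xi\|_2^2\le\|\xi\|_2\|\nabla\xi\|_2\le C\omega^2$. Finally, \eqref{Q} gives $Q_\phi(\eta)\ge\|\xi\|_2^2-C\ge c\omega$ for large $\omega$.\eop

\noindent\textit{Proof of Proposition \ref{van}.} Let $r=a^{1/(p+1)}$ and $\omega=Mr^{p-1}$, where $M\ge\omega_0$ will be fixed below. Put $e=re_\omega$ and $\eta=\Psi_\phi e(\phi)$. Then
$$\|\eta\|_{p+1}\le Cr,\qquad\|\D_\phi\eta\|_2\le CMr^p,\qquad Q_\phi(\eta)\ge cMa.$$
For $z=(\phi,x)$ and $\tau\in[0,1]$, write $\psi_\tau=\psi+\tau\eta$ and $\nu=\|\psi_\tau\|_{p+1}$. By \eqref{growth},
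$$E+Q_\phi(\psi)\le f(z)+C(a+\nu^{p+1}).$$
Moreover,
$$Q_\phi(\psi_\tau)=Q_\phi(\psi)+\tau\int\langle\D_\phi\eta,\psi_\tau\rangle-\tau^2Q_\phi(\eta).$$
By the inequalities of H\"older and Young, the integral is at most $CMr^p\nu\le a+C_M\nu^{p+1}$ in absolute value. Therefore, after increasing $C_M$,
$$E+Q_\phi(\psi_\tau)\le f(z)+(C_6-\tau^2cM)a+C_M\nu^{p+1},$$
where $C_6$ depends neither on $M$ nor on $a$.

Fix $M$ with $cM\ge C_6+2$. Then fix $\rho\ge1$ with $c_0\rho^{p-1}\ge C_M$ and $\rho^2\ge C_0+\beta$. Using \eqref{growth} and $0\le E\le\rho^2E$, we obtain
\begin{align}
f\big(\phi,\rho(x+\tau e)\big)&\le\rho^2\big(E+Q_\phi(\psi_\tau)-c_0\rho^{p-1}\nu^{p+1}\big)+C_0\notag\\
&\le\rho^2\big(f(z)+(C_6-\tau^2(C_6+2))a\big)+C_0.\label{push}
\end{align}

Consider the homotopy which first moves $x$ to $\rho x$ along its ray, and then follows $\rho(x+\tau e(\phi))$ for $0\le\tau\le1$. It preserves $X_V$, because $e$ takes values in $\Hs^+$. Set
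$$C_*=\rho^2(1+C_6+\beta_0)+C_0,\qquad\beta'=\beta+(C_6+1)a.$$
By \eqref{scale} and \eqref{push}, it is a homotopy of maps of pairs $(f_V^a,f_V^{-\beta'})\to(f_V^b,f_V^{-\beta})$. It starts at the inclusion, and its final map sends all of $f_V^a$ into $f_V^{-\beta}$. So this inclusion is zero in homology.

By \eqref{scale}, the inclusion $f_V^{-\beta'}\subset f_V^{-\beta}$ is a homotopy equivalence, with inverse $x\mapsto\sqrt{\beta'}\,x$. We may therefore replace $\beta'$ by $\beta$.\eop

\noindent\textit{End of the proof of Theorem \ref{main}.} Part (3) follows from \eqref{iso} and Proposition \ref{van}. Every cycle of $C_*$ lies in some $C^a_*$, so it is a boundary. Thus $C_*$ is an acyclic complex of free abelian groups, and it remains acyclic with any coefficients. This proves (4).\eop

\section{Applications to the existence of Dirac-geodesics}

\subsection{Even perturbations}

Let $H$ be even in $\psi$, so that $f(\phi,-x)=f(\phi,x)$. We restrict to one component of $\Lambda$ and fix a loop $\phi_0$ in it. For a critical point $z$, let $m(z)$ be the least codimension of a closed subspace of $T_\phi\Lambda\times\Hs^+$ on which $d^2f(z)$ is coercive. By \eqref{hess}, $m$ is finite. It is upper semicontinuous on the critical set.

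We use equivariant cohomology, as in \cite{FR}, to find critical points with large $m$ and controlled action. We then compare index and action, in the spirit of \cite{BL}, to show that they are non-trivial.

\begin{proposition}\label{crit}
Suppose that $H\ge c|\psi|^{p+1}-C$ with $c>0$. There is $C'$ such that, for each $\lambda\ge1$, the component contains a critical point $z_\lambda$ with
$$f(z_\lambda)\le b_\lambda:=2\pi\max_{r\ge0}\Big(\frac\lambda2r^2-cr^{p+1}\Big)+C',\qquad m(z_\lambda)\ge n(2\lambda-1).$$
\end{proposition}

\pf {\bf Step 1.} {\it A test space.} Let $W_\lambda=I_{\phi_0}^{-1}L_{\phi_0}(\lambda)\subset\Hs^+$. By \eqref{count}, $k:=\dim W_\lambda\ge n(2\lambda-1)$.

For $x\in W_\lambda\times\Hs^-$, split $\Psi_{\phi_0}x=\psi_1+\psi_2$ according to $L_{\phi_0}(\lambda)$ and its complement. This splitting is orthogonal both for $L^2$ and for $Q_{\phi_0}$. We have $Q_{\phi_0}(\psi_1)\le\frac\lambda2\|\psi_1\|_2^2$. Since $\psi_2\in\Psi_{\phi_0}\Hs^-$, \eqref{Q} gives $Q_{\phi_0}(\psi_2)\le\frac12\|\psi_2\|_2^2$. Thus, for a suitable $C'$, we have $f<b_\lambda$ on $\{\phi_0\}\times W_\lambda\times\Hs^-$.

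Fix a finite-dimensional $V$, and put $Y=f_V^{b_\lambda}$, $Z=f_V^{-\beta}$ and $d=k+\dim V$. A large ball $B\subset\{\phi_0\}\times W_\lambda\times V$ centered at $z_0=(\phi_0,0)$ has dimension $d$. By \eqref{growth} it satisfies $(B,\partial B)\subset(Y,Z)$.

\medskip\noindent{\bf Step 2.} {\it $H^j(Y,Z;\Z_2)\ne0$ for some $j\ge d$.} Let $H_G^*$ denote Borel cohomology with $\Z_2$ coefficients for the involution $x\mapsto-x$. It is a module over $H^*_G(\mathrm{pt})=\Z_2[t]$.

Choose $r>0$ with $r^2/2-C_0-1\ge b_\lambda$. By \eqref{growth} and \eqref{small}, there is a finite-dimensional $W\subset\Hs^+$ such that
$$f(\phi,x)\ge\tfrac12\|x\|^2-C_0-1>-\beta\qquad\text{for all }\phi\text{ and all }x\in\Hs^+,\ x\perp W,\ \|x\|\le r.$$
We may assume that $M:=\dim W+\dim V\ge d$. Let $\Pi:Y\to W\times V$ be the orthogonal projection of $x$. Its zero set does not meet $\{\|x\|=r\}$. It is therefore the disjoint union of two closed invariant subsets $A\subset\{\|x\|<r\}$ and $A'\subset\{\|x\|>r\}$ of $Y$. We have $z_0\in A$ and $A\cap Z=\emptyset$.

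Pull back the equivariant Thom class of $W\times V$ by $\Pi$. By excision, this gives a class in
$$H_G^M\big(Y\setminus A',\,Y\setminus(A\cup A')\big)\cong H_G^M(Y,Y\setminus A).$$
Let $\theta$ be its image in $H^M_G(Y,Z)$. The restriction of $\theta$ to $z_0$ is the Euler class $t^M\ne0$.

Suppose that $H^j(Y,Z;\Z_2)=0$ for all $j\ge d$. The Gysin sequence
$$H_G^{j-1}(Y,Z)\xrightarrow{\ t\ }H_G^j(Y,Z)\longrightarrow H^j(Y,Z;\Z_2)$$
then gives $\theta=t^{M-d+1}\theta'$ with $\theta'\in H_G^{d-1}(Y,Z)$. Restriction to $z_0$ factors through $(B,\partial B)$, and $H_G^{d-1}(B,\partial B)=0$ by the Thom isomorphism. So $\theta'$, and hence $\theta$, restricts to zero at $z_0$. This is a contradiction.

\medskip\noindent{\bf Step 3.} {\it Passage to the limit.} We use a standard consequence of the Marino-Prodi perturbation \cite{MP} and handle attachment \cite{Ch}. Let $g$ be a $C^2$ function on a complete Hilbert manifold which satisfies the Palais-Smale condition and has Fredholm Hessians at its critical points. If $H^j(\{g<b\},\{g<a\};\Z_2)\ne0$, with $a$ a regular value, then $g$ has a critical point in $\{a\le g\le b\}$ whose index plus nullity is at least $j$.

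Thus $f_V$ has a critical point $z_V$ with $f(z_V)\le b_\lambda$ and with index plus nullity at least $k+\dim V$. Let $V$ increase through a sequence with dense union. By Proposition \ref{PS}, a subsequence of $z_V$ converges to a critical point $z_\lambda$ of $f$, and $f(z_\lambda)\le b_\lambda$.

In a chart, take a subspace of $T_\phi\Lambda\times\Hs^+$ of codimension $m(z_\lambda)$ on which $d^2f(z_\lambda)$ is coercive. For large $V$, the form $d^2f(z_V)$ is also coercive on it. So the index plus nullity of $f_V$ at $z_V$ is at most $m(z_\lambda)+\dim V$. Hence $m(z_\lambda)\ge k$.\eop

\begin{lemma}\label{triv}
Every trivial critical point $z=(\phi,0)$ satisfies
$$m(z)\le2n\sqrt{KE(\phi)/\pi}+C,\qquad E(\phi)\le f(z)+C,$$
with $C$ independent of $z$.
\end{lemma}

\pf The second inequality holds because $H(s,\phi,0)$ is bounded. By evenness, $d^2f(z)$ has no mixed terms between $T_\phi\Lambda$ and $\Hs^+$. On $\Hs^+$ it is at least $\|x\|^2-C\|\Psi_\phi x\|_2^2$. By \eqref{small}, this form is coercive on a subspace whose codimension does not depend on $\phi$.

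The loop satisfies $\nabla\dot\phi=-\nabla_\phi H(s,\phi,0)$. So $|\dot\phi|$ has bounded oscillation, and $|\dot\phi|\le\sqrt{E(\phi)/\pi}+C$. The second variation formula gives, for $Y\in T_\phi\Lambda$,
$$d^2f(z)[Y,Y]\ge\int|\nabla Y|^2-\big(K\|\dot\phi\|_\infty^2+C\big)\int|Y|^2.$$
Now apply \eqref{count} with $\epsilon=1$ and $\lambda^2=K\|\dot\phi\|_\infty^2+C+1$.\eop

\noindent\textit{Proof of Theorem \ref{mult}.} Suppose that $z_\lambda$ is trivial. Proposition \ref{crit} and Lemma \ref{triv} give
\begin{equation}\label{comp}
\lambda\le\sqrt{Kb_\lambda/\pi}+C.
\end{equation}
In case (a) we have $b_\lambda=O(\lambda^{(p+1)/(p-1)})=o(\lambda^2)$. In case (b) we may choose $c$ with $K<8c$, and then $b_\lambda=\pi\lambda^2/(8c)+C'$. In case (c) we have $K=0$. In each case \eqref{comp} fails for large $\lambda$, so $z_\lambda$ is non-trivial.

By Proposition \ref{PS}, the critical points below any level form a compact set, on which $m$ is bounded. Since $m(z_\lambda)\to\infty$, we conclude that $f(z_\lambda)\to\infty$.\eop

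\subsection{Perturbations without symmetry}

The example rests on the following theorem of Cant \cite{Ca}. For $n\ge2$, the standard contact sphere $(S^{2n-1},\alpha)$ has a contactomorphism $\varphi$, contact isotopic to the identity, without translated points. That is, there is no $\zeta$ with $\varphi(\zeta)\in S^1\zeta$ and $(\varphi^*\alpha)_\zeta=\alpha_\zeta$. The link between translated points and periodic Hamiltonian orbits is well known; see \cite{MU}.

\medskip\noindent\textit{Proof of Theorem \ref{ex}.} We take $H=H(s,\psi)$ with $\psi\in\C^n$. A critical point then consists of a closed geodesic and a solution of
\begin{equation}\label{ham}
i\dot\psi=\nabla_\psi H(s,\psi),\qquad\psi(2\pi)=\epsilon\psi(0).
\end{equation}
Homotopic closed geodesics of a flat torus have the same energy. So it suffices to arrange that the solutions of \eqref{ham} are uniformly bounded.

Lift Cant's isotopy to the symplectization $\C^n\setminus\{0\}$. This gives a smooth Hamiltonian $\Theta(t,\psi)$, positively homogeneous of degree $2$ in $\psi$ and zero for $t\notin[0,1]$. Its time-one map $\Phi$ satisfies $\Phi(\zeta)\notin S^1\zeta$ for all $|\zeta|=1$.

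Let $H_0$ be smooth and radial, with $H_0=|\psi|^{p+1}/(p+1)$ for $|\psi|\ge1$. Its flow $R_s$ preserves each circle $S^1\psi$, and $R_s\psi=e^{-is|\psi|^{p-1}}\psi$ for $|\psi|\ge1$. For $0<\delta\le1$, define $r_\delta$ by $r_\delta^{p-1}=e^{1/\delta}$. Let $\chi$ be smooth, zero on $[0,r_\delta]$ and one on $[2r_\delta,\infty)$. With $\theta=s|\psi|^{p-1}$, put
$$G_s(\psi)=\chi(|\psi|)\,\frac\delta s\,\Theta(\delta\log\theta,\psi),\qquad H(s,\cdot)=H_0+G_s\circ R_s^{-1}\qquad(0<s\le2\pi).$$
On the support of $G$ we have $1\le\theta\le e^{1/\delta}$ and $s\le1$. So, on compact sets of $\psi$, we have $H=H_0$ for $s$ near $0$ and $2\pi$. Hence $H$ defines a smooth perturbation for either spin structure.

For $|\psi|\ge2r_\delta$,
$$H-H_0=\delta|\psi|^{p+1}\theta^{-1}\Theta\big(\delta\log\theta,\ e^{i\theta}\psi/|\psi|\big).$$
Since $|\nabla_\psi\theta|=(p-1)\theta/|\psi|$, we get in this region
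$$|H-H_0|+|\psi||\nabla_\psi(H-H_0)|\le C\delta|\psi|^{p+1},\qquad|d^2_{\psi\psi}H|\le C_\delta|\psi|^{p-1},$$
with $C$ independent of $\delta$. Thus $H\in\mathbb H^3_{p+1}$ for small $\delta$.

The flow of $H$ is $R_s$ composed with the flow of $G$. Write the $G$-orbit starting at $r\zeta_0$, $|\zeta_0|=1$, as $r\zeta(\tau)$ with $\tau=\delta\log(sr^{p-1})$. As long as $\chi=1$ along the orbit, $\zeta$ solves Hamilton's equation for
$$\Theta\big(\tau+\delta(p-1)\log|\zeta|,\ \zeta\big),$$
which does not involve $r$. The solution equals $\zeta_0$ for $\tau\le0$. As $\delta\to0$, it converges to the $\Theta$-orbit of $\zeta_0$, uniformly in $\zeta_0$ and $\tau\in[0,2]$. So we can fix a small $\delta$ such that $\zeta$ stays in a fixed compact annulus, is constant for $\tau\ge2$, and satisfies $\zeta(2)\notin S^1\zeta_0$ for all $\zeta_0$.

For large $r$ we have $\chi=1$ along the whole orbit, and $\tau=2$ is reached before $s=2\pi$. Hence $\psi(2\pi)\notin S^1\psi(0)$ whenever $|\psi(0)|$ is large. Orbits starting inside a large sphere stay inside its images under the flow, and these images are bounded. So the solutions of \eqref{ham} are uniformly bounded.\eop

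\noindent{\bf Concluding remarks.} Theorem \ref{main} covers the whole range $p>1$, but Theorem \ref{mult} does not. We do not know whether its conclusion holds for $1<p\le3$ on every closed manifold. Proposition \ref{crit} remains valid there, but the points $z_\lambda$ might be long closed geodesics with zero spinor.

The last proof also gives a time-periodic super-quadratic Hamiltonian system on $\R^{2n}$, $n\ge2$, whose $2\pi$-periodic solutions form a bounded set. This contrasts with the theorem of Bahri and Berestycki \cite{BB} on autonomous systems with a forcing term. In our example $\partial_sH$ grows like $|\psi|^{2p}$.

\section{Appendix}

\noindent\textit{Proof of Lemma \ref{gauge}.} Fix a compact interval $I$ containing $[0,2\pi]$ in its interior. Regard $P_\phi(s)$ as an $\ell\times\ell$ matrix which vanishes on the normal space at $\phi(0)$. It solves a linear differential equation whose coefficients are smooth in $\phi$ and linear in $\dot\phi$. So $\phi\mapsto P_\phi\in H^1(I)$ is smooth.

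The covariant derivative of $P_\phi(s)$ in the direction $Y$ is $P_\phi(s)\int_0^sP_\phi^{-1}R(\dot\phi,Y)P_\phi\,dt$, where $R$ is the curvature tensor. Therefore
\begin{equation}\label{var}
\sup_{s\in I}|dP_\phi[Y](s)|\le C(1+\|\dot\phi\|_1)\|Y\|_\infty.
\end{equation}

Let $g=P_\phi(2\pi)$ be the holonomy. If $\xi=P_\phi w\in L^2_\phi$, then $w(s+2\pi)=\epsilon g^{-1}w(s)$. Extend $\gamma$ by zero to $t\le0$. Then \eqref{T} reads
\begin{gather}
(T_\pm\xi)(s)=P_\phi(s)\sum_{j\in\Z}(\epsilon g^{-1})^j(\Gamma_j^\pm w)(s),\label{series}\\
(\Gamma_j^\pm w)(s)=\int_0^{2\pi}\gamma\big(\pm(s-t-2\pi j)\big)w(t)\,dt.\notag
\end{gather}
The Fourier transform of $\gamma$ is $(1+i\omega)^{-1/2}$, so each $\Gamma_j^\pm:L^2([0,2\pi])\to H^{1/2}(I)$ is bounded. Their norms decay exponentially in $|j|$, because $\gamma$ and $\gamma'$ decay exponentially. The derivatives of $g\mapsto g^{-j}$ on the orthogonal group grow only polynomially in $|j|$. Consequently $P_\phi^{-1}\Psi_\phi$, as an operator into $H^{1/2}(I,\C^\ell)$, is a smooth function of the point $(\phi(0),g)$ of the compact manifold
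$$\{(y,g):y\in N,\ g\in O(T_yN)\}.$$
Since $H^{1/2}(I)\subset L^r(I)$ is compact, this proves (ii). Together with \eqref{var}, it proves (iii).

Multiplication $H^1(I)\times H^{1/2}(I)\to H^{1/2}(I)$ is continuous. So \eqref{series} shows that $\Psi_\phi$ depends smoothly on $\phi$ as an operator into $H^{1/2}(S^1,\Spin(S^1)\otimes\R^\ell)$.

By the spectral theorem, $T_\pm$ maps $L^2_\phi$ isomorphically onto the interpolation space halfway between $L^2_\phi$ and the domain of $\nabla$. This is the space of tangential $H^{1/2}$ fields, because the pointwise projection onto $T_\phi N$ is bounded on both $L^2$ and $H^1$. Thus $\Psi$ is a smooth morphism of Hilbert bundles over $\Lambda$ which is bijective on each fiber. This proves (i).\eop

\end{document}
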